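# Exact optimal charging of closed-loop quantum batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-level quantum battery can be charged faster when all three transitions are driven and form a closed loop. We determine the best possible charging when each field has a bounded peak amplitude, allowing arbitrary pulse shapes, phases and detunings. At any time short of full charge, the maximum ergotropy is reached by square pulses with loop phase $\pi/2$, with at most one field switched off during a single interval. We obtain the minimum full-charging time in closed form for three arbitrary bounds. When the two fields coupled to the middle level have equal bounds, we also obtain the whole optimal charging curve. The method extends to fully connected $d$-level batteries, where at most $d$ switchings are needed for any nondegenerate spectrum. For a common bound $\Omega$, the minimum time is $2\arctan\sqrt{2d-3}\,/(\Omega\sqrt{2d-3})$. For every $d\ge3$ this is shorter than $\pi/(\Omega\sqrt{2d})$, previously reported as the speed limit of the equivalent state-transfer problem.

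## I. Introduction

A quantum battery stores energy in the excited states of a quantum system [1]. Its performance is measured by the ergotropy, which is the work extractable by unitary operations [2], and by the average charging power.

Three-level batteries have been studied in particular detail. Santos *et al.* charged one by stimulated Raman adiabatic passage [3]. Dou, Wang and Sun closed the loop with a third field [4]. For several prescribed pulse shapes they found numerically a large gain in power, greatest at loop phase $\pi/2$. Later work used shortcuts to adiabaticity [5] and tested charging protocols on superconducting qutrits [6,7]. Li *et al.* pointed out that such comparisons need a fixed driving budget [8]. They bounded the total drive strength, in which case a direct pulse from the lowest to the highest level gives the fastest full charge.

When each transition has its own source, the natural budget is one peak amplitude per field. Optimal control with bounded fields has been applied to qubit and oscillator batteries [9]. Boscain, Chambrion and Charlot solved the minimum-time problem for the open three-level ladder [10]. The closest work on closed loops is that of Jameson *et al.* [11], who considered a fully connected network of $d$ sites with complex couplings bounded by $\Omega$. They reported the minimum transfer time $\pi/(\Omega\sqrt{2d})$ under a permutation-symmetry assumption, which is vacuous for $d=3$. Separately, it is known that constant fields with loop phase $\pi/2$ circulate population around a triangle [12,13], and speed limits for constant chiral Hamiltonians are studied in Refs. [14,15]. These works do not determine how much energy a closed loop can store in a given time.

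Here we answer this question by optimizing over all admissible fields. We also prove the phase rule observed in Ref. [4], and we correct the speed limit of Ref. [11] while removing its symmetry assumption. Section II defines the model. Section III derives the optimal protocols, the minimum time and the charging curve. Section IV discusses implementation, and Sec. V concludes.

## II. Model

We set $\hbar=1$ and consider a battery with $d\ge3$ levels,
$$H_0=\sum_{j=1}^d\varepsilon_j|j\rangle\langle j|,\qquad 0=\varepsilon_1<\varepsilon_2<\dots<\varepsilon_d .$$
In the interaction picture and the rotating-wave approximation, the state obeys $i\dot\psi=H(t)\psi$ with $\psi(0)=|1\rangle$. A *protocol* is any integrable Hermitian $H(t)$ satisfying
$$|H_{jk}(t)|\le g_jg_k\qquad(j\ne k),\tag{1}$$
where the $g_j>0$ are fixed. All phases and all diagonal entries (detunings) are free. The choice $g_j=\sqrt\Omega$ gives a common bound $\Omega$.

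The battery of Ref. [4] has $d=3$ and
$$H=\begin{pmatrix}0&\Omega_{12}&\Omega_{13}e^{i\phi}\\ \Omega_{12}&0&\Omega_{23}\\ \Omega_{13}e^{-i\phi}&\Omega_{23}&0\end{pmatrix}.\tag{2}$$
Arbitrary positive bounds
$$\Omega_{12}\le a,\qquad\Omega_{23}\le b,\qquad\Omega_{13}\le c$$
have the form (1), with $g_1^2=ac/b$, $g_2^2=ab/c$ and $g_3^2=bc/a$. The loop phase is the gauge-invariant quantity $\phi=\arg(H_{13}H_{32}H_{21})$.

The state is pure, so the ergotropy at time $\tau$ is
$$C(\tau)=\sum_j\varepsilon_j|\psi_j(\tau)|^2 .$$
Let $C_{\max}(\tau)$ be its supremum over protocols, and let $P_{\max}=\sup_\tau C_{\max}(\tau)/\tau$. Let $T$ be the minimum time needed to reach $|d\rangle$. A protocol is *optimal* at time $\tau$ if it attains $C_{\max}(\tau)$.

We first pass to real variables. This is the resonance reduction of Boscain and Charlot [16], stated here for subspaces.

**Lemma 1.** *Let $\Pi_m$ be mutually orthogonal projectors summing to the identity, with $\|\Pi_mH\Pi_n\|\le K_{mn}$ for $m\neq n$. Then the norms $x_m=\|\Pi_m\psi\|$ obey*
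$$\dot x=A(t)x,\qquad A\ \text{real antisymmetric},\qquad|A_{mn}|\le K_{mn}.\tag{3}$$

*Proof.* Write $\Pi_m\psi=x_mv_m$ with measurable unit vectors $v_m$ in the range of $\Pi_m$. Put $A_{mn}=\operatorname{Im}\langle v_m|H|v_n\rangle$. Where $x_m>0$ we have $\dot x_m=\operatorname{Im}\langle v_m|H|\psi\rangle=(Ax)_m$. At almost every time where $x_m=0$, both $\dot x_m$ and $\Pi_m\dot\psi$ vanish, so the equation holds there too. ∎

Take $\Pi_j=|j\rangle\langle j|$ and $K_{jk}=g_jg_k$. Every solution of (3) starting at the basis vector $e_1$ is realized by the protocol $H=iA$. The real and complex problems therefore have the same optimal values. These values are attained, by Filippov's theorem [17], because the real control set is compact and convex.

For $d=3$ and $\phi=\pi/2$, the substitution $\psi=(x_1,-ix_2,-x_3)$ turns the dynamics of (2) into the real system
$$\dot x_1=-\Omega_{12}x_2-\Omega_{13}x_3,\quad \dot x_2=\Omega_{12}x_1-\Omega_{23}x_3,\quad \dot x_3=\Omega_{13}x_1+\Omega_{23}x_2 .\tag{4}$$

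## III. Optimal dynamics in closed-loop quantum batteries

### A. Structure of the optimal fields

Call the neighboring pair $(j,j+1)$ the $j$th *gap*. A *block protocol* on $[0,\tau]$ is specified by times $s_2,\dots,s_{d-1}\in[0,\tau)$ and a possibly empty closed interval $I\subset(0,\tau)$. For $j\ge2$, gap $j$ is closed during $[0,s_j]$. Gap 1 is closed during $I$. At all other times the gaps are open. The closed gaps join the levels into blocks, and for $j\ge k$ we set
$$H_{jk}=\begin{cases}0,& j,k\text{ in the same block},\\ ig_jg_k,&\text{otherwise}.\end{cases}$$
Such a protocol is piecewise constant and has at most $d$ switchings.

**Theorem 1.** *Let $0<\tau<T$. Every optimal protocol produces, at all times, the same populations as some block protocol. If $I$ is nonempty, it begins when $|\psi_1|/g_1$ first equals $|\psi_2|/g_2$.*

*Moreover, every optimal protocol ends with a stage of positive duration in which, almost everywhere, all bounds (1) are saturated and*
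$$\arg(H_{ik}H_{kj}H_{ji})=\pi/2\qquad\text{for all }i<j<k .$$

Thus $C_{\max}(\tau)$ is the maximum of an explicit function of at most $d-1$ switching parameters.

*Proof.* Take an optimal protocol, let $x_j=|\psi_j|\ge0$, and let $A$ be given by Lemma 1. Then $(x,A)$ is optimal for the real problem, in which no sign constraint is imposed on $x$.

We use Pontryagin's maximum principle for a fixed final time and a free endpoint [17]. It states that, at almost every time, $A(t)$ maximizes $\lambda\cdot Ax$ over the control set, where
$$\dot\lambda=A\lambda,\qquad\lambda_j(\tau)=\varepsilon_jx_j(\tau).$$
Write
$$A_{jk}=g_jg_k\sigma_{jk},\qquad M_j=g_j^2,\qquad w_j=(X_j,\Lambda_j)=(x_j,\lambda_j)/g_j ,$$
and $h_{jk}=w_k\times w_j=X_k\Lambda_j-\Lambda_kX_j$. Then $|\sigma_{jk}|\le1$ and
$$\dot w_j=\sum_k\sigma_{jk}M_kw_k,\qquad \sigma_{jk}=\operatorname{sgn}h_{jk}\ \text{ wherever }h_{jk}\ne0 .\tag{5}$$

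*Step 1. The final state is not an energy eigenstate.* It is not $e_d$, because $\tau<T$. Suppose that $x(\tau)=e_j$ with $j<d$. On $[\tau-\eta,\tau]$, replace $A_{dj}=-A_{jd}$ by one of the constants $\pm g_jg_d$. Choose the sign so that its integral changes by an amount $\delta$ with $|\delta|\ge g_jg_d\eta$. The final state becomes $e_j+\delta e_d+O(\eta^2)$. Since
$$C-\varepsilon_j=\sum_k(\varepsilon_k-\varepsilon_j)x_k^2,$$
the ergotropy rises by $(\varepsilon_d-\varepsilon_j)\delta^2+O(\eta^3)$. This is positive for small $\eta$, a contradiction.

The spectrum is nondegenerate, so $x(\tau)$ and $\lambda(\tau)$ are linearly independent. The evolution is orthogonal. Hence their Gram matrix $\sum_kM_kw_kw_k^{\mathsf T}$ is constant and positive definite.

*Step 2. Each $w_j$ vanishes either identically or nowhere.* Let $N_j=\sum_kM_k|h_{jk}|$. By Step 1, $N_j\ge\kappa|w_j|$ for a constant $\kappa>0$. Almost everywhere, $\frac{d}{dt}|h_{jk}|=\sigma_{jk}\dot h_{jk}$, since $\dot h_{jk}=0$ almost everywhere on the zero set of $h_{jk}$. Equation (5) then gives
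$$\dot N_j=\sum_kM_k\sigma_{jk}\,\dot w_k\times w_j+\dot w_j\times\dot w_j .$$
The last term is zero, so $|\dot N_j|\le\text{const}\cdot N_j$. Grönwall's inequality proves the claim.

*Step 3. No $w_j$ vanishes identically.* We use the commutator variation that underlies Goh's condition [17]. Suppose that $w_j\equiv0$. We may set row and column $j$ of $A$ to zero without changing $x$ or $\lambda$. By linear independence, there are $i,k\ne j$ with $\lambda_kx_i-\lambda_ix_k\ne0$ at $t=0$.

Let $E_{pq}=e_pe_q^{\mathsf T}-e_qe_p^{\mathsf T}$. Starting at $t=0$, add to $A$ four successive pulses
$$\mu E_{ji},\qquad\mu'E_{kj},\qquad-\mu E_{ji},\qquad-\mu'E_{kj},$$
each of length $\eta$. Choose $\mu,\mu'\neq0$ small enough to respect the bounds.

Expand the new final state $\tilde x(\tau)$ in the Dyson series around $A$. The first-order contribution to $\lambda(\tau)\cdot\tilde x(\tau)$ vanishes exactly, because $x_j=\lambda_j=0$. Since $[E_{kj},E_{ji}]=E_{ki}$, the second order gives
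$$\lambda(\tau)\cdot[\tilde x(\tau)-x(\tau)]=\mu\mu'\eta^2\,(\lambda_kx_i-\lambda_ix_k)\big|_{t=0}+O(\eta^3).$$
This is positive for a suitable sign of $\mu'$ and small $\eta$. The ergotropy is a convex function of the final state, with gradient $2\lambda(\tau)$ at $x(\tau)$. It therefore increases, a contradiction.

*Step 4. All $X_j$ are positive on $(0,\tau]$.* Suppose that $X_j(t_0)=0$ with $t_0>0$. Steps 2 and 3 give $\Lambda_j(t_0)\ne0$. The terminal condition then excludes $t_0=\tau$.

For each $k$ with $X_k(t_0)>0$, Eq. (5) gives $\sigma_{jk}=\operatorname{sgn}\Lambda_j(t_0)$ near $t_0$. The remaining $X_k$ tend to zero as $t\to t_0$. So $\dot X_j$ has a fixed nonzero sign near $t_0$, and $X_j$ changes sign. This contradicts $X_j\ge0$.

*Step 5. The levels stay ordered.* On $(0,\tau]$ define $\nu_j=\Lambda_j/X_j$. Then $\nu_j(\tau)=\varepsilon_j$, and $\sigma_{jk}=\operatorname{sgn}(\nu_j-\nu_k)$ whenever $\nu_j\ne\nu_k$. From (5),
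$$\dot\nu_j=-\frac{F(\nu_j)}{X_j},\qquad F(\nu)=\sum_kM_kX_k|\nu-\nu_k| .\tag{6}$$
The right side is continuous, so each $\nu_j$ is $C^1$. Also $F>0$, since the $\nu_k$ are never all equal.

Fix $i<j$, and put $r=\nu_j-\nu_i$ and $D=X_j-X_i$. We need two facts.

**(a)** *$D$ strictly increases where $r>0$ and strictly decreases where $r<0$.* Indeed,
$$\dot D=\sigma_{ji}(M_iX_i+M_jX_j)+\sum_{k\ne i,j}(\sigma_{jk}-\sigma_{ik})M_kX_k .$$
Suppose $r>0$, so that $\sigma_{ji}=1$. If $\sigma_{jk}<1$, then $\nu_k\ge\nu_j>\nu_i$ and $\sigma_{ik}=-1$. Hence $\sigma_{jk}\ge\sigma_{ik}$ for every $k$, and $\dot D>0$. The case $r<0$ is symmetric.

**(b)** *At a zero of $r$, the derivative $\dot r$ has the sign of $D$.* Indeed, (6) gives $\dot r=F(\nu_j)D/(X_iX_j)$ there.

Suppose that $r<0$ on a maximal interval $(t_0,t_1)$. Since $r(\tau)>0$, we have $r(t_1)=0$ and $\dot r(t_1)\ge0$. By (b), $D(t_1)\ge0$, and then (a) gives $D(t_0)>0$. This is impossible for $t_0=0$, where $X_j=0$. It is also impossible for $t_0>0$, where $r(t_0)=0$ and $\dot r(t_0)\le0$ force $D(t_0)\le0$. Therefore
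$$\nu_1\le\nu_2\le\dots\le\nu_d\qquad\text{on }(0,\tau].$$

Next suppose that $r>0$ on a maximal interval $(t_0,t_1)$ with $r(t_1)=0$. The same reasoning gives $D(t_1)\le0$ and $D(t_0)<0$. By (b), this requires $t_0=0$. It then requires $i=1$, since otherwise $D(0)=0$.

Consequently, for $i\ge2$ the zero set of $r$ is empty or an initial interval. For $i=1$ it is empty or a single interval. On a zero interval of positive length, (b) gives $D=0$. For $i=1$ we have $D(0)<0$, so such an interval starts at a positive time. By (a), that time is the first zero of $D$.

*Step 6. Identification of the fields.* Declare gap $j$ closed when $\nu_j=\nu_{j+1}$, ignoring isolated instants. Step 5 gives exactly the stated pattern of closed gaps. Between different blocks, $\sigma_{jk}=1$ for $j>k$.

Within a block $B$, all $X_j$ equal a common value $X_B$, and all receive the same contribution to $\dot X_j$ from outside $B$. The internal contribution $X_B\sum_{k\in B}\sigma_{jk}M_k$ is therefore independent of $j\in B$. Its sum with weights $M_j$ is zero by antisymmetry, so it vanishes. Setting the internal couplings to zero thus leaves $x(t)$ unchanged.

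Finally, all gaps are open near $\tau$. For $j>k$ we then have $\operatorname{Im}\langle v_j|H|v_k\rangle=g_jg_k$, and (1) forces $\langle v_j|H|v_k\rangle=ig_jg_k$. The phases of the $v_j$ cancel in $H_{ik}H_{kj}H_{ji}$. What remains is a positive multiple of $(-i)\cdot i\cdot i=i$. ∎

The theorem also covers the maximum power. We have $C_{\max}(\tau)=O(\tau^2)$ for small $\tau$, and $C_{\max}(\tau)/\tau\le\varepsilon_d/T$ for $\tau\ge T$. Stopping a fastest full charge at $T-\eta$ loses only $O(\eta^2)$ in energy, and so gives a power above $\varepsilon_d/T$. Since $C_{\max}$ is continuous, $P_{\max}$ is attained, and only at times $\tau<T$.

In particular, **no three-level protocol with a fixed loop phase $\phi\ne\pi/2$ attains $P_{\max}$**, whatever its pulse shapes and detunings.

### B. The three-level loop

Let $W=\sqrt{a^2+b^2+c^2}$. With all three fields at their maxima, Eq. (4) reads $\dot x=\omega\times x$, where $\omega=(b,-c,a)$. This rotation conserves
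$$J(x)=bx_1-cx_2+ax_3 .$$
Denote its solution starting from $e_1$ by $y(t)$. For $0\le t<\pi/W$, put $z=W^{-1}\tan(Wt/2)$ and $Q=1+W^2z^2$. Then
$$y_1=\frac{1+(2b^2-W^2)z^2}{Q},\qquad y_2=\frac{2z(a-bcz)}{Q},\qquad y_3=\frac{2z(c+abz)}{Q}.\tag{7}$$

For $a\ge b$, the equation $y_3=b/a$ becomes $b(a^2-b^2-c^2)z^2+2acz-b=0$. Its smallest positive root shows that $y_3$ first reaches $b/a$ at
$$t_*=\frac2W\arctan\frac{bW}{ac+\sqrt{(a^2-b^2)(b^2+c^2)}} .\tag{8}$$

**Theorem 2.** *Let $d=3$ and $0<\tau<T$. The populations of every optimal protocol are those of Hamiltonian (2) with $\phi=\pi/2$ and one of the following schedules for $(\Omega_{12},\Omega_{23},\Omega_{13})$, for some $s\ge0$.*

* *Type I: $(a,0,c)$ for a time $s$, then $(a,b,c)$.*
* *Type II, possible only if $a>b$: $(a,b,c)$ until $t_*$, then $(0,b,c)$ for a time $s$, then $(a,b,c)$.*

*Proof.* Apply Theorem 1 and put $s=s_2$. If gap 1 never closes, the protocol is of Type I. Otherwise let gap 1 close at time $t_1$. The two gaps cannot be closed together, because the $\nu_j$ are never all equal, so $s<t_1$. Let $V(t)$ be the plane spanned by $x(t)$ and $\lambda(t)$.

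At $t_1$ we have $w_1=w_2$. Hence every $v\in V(t_1)$ satisfies $bv_1=cv_2$. Also $e_3\in V(t_1)$, since it is proportional to $\lambda-\nu_1x$.

Suppose that $s>0$. Then $w_2=w_3$ at time $s$. In the same way, every $v\in V(s)$ satisfies $cv_2=av_3$, and $e_1\in V(s)$. The rotation $R$ from $s$ to $t_1$ maps $V(s)$ onto $V(t_1)$ and conserves $J$. Applying this to $e_1$ and $e_3$ gives
$$a\,(Re_1)_3=b,\qquad b\,(R^{-1}e_3)_1=a .$$
Components of unit vectors are at most 1, so $a=b$ and $Re_1=e_3$. This is a full charge in time $t_1-s<T$, which is impossible.

Thus $s=0$, and conservation of $J$ gives $x_3(t_1)=b/a$. Since $x_3(t_1)<1$, we have $a>b$. Since $x_3$ increases on $[0,t_1]$, we have $t_1=t_*$. This is Type II. ∎

For any bounds and any spectrum, the optimization has now been reduced to the single number $s$.

### C. Minimum full-charging time

**Theorem 3.** *For $d=3$, the minimum time satisfies $T(a,b,c)=T(b,a,c)$. For $a\ge b$,*
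$$\boxed{T(a,b,c)=\frac2W\arctan\frac{bW}{ac+\sqrt{(a^2-b^2)(b^2+c^2)}}+\frac{\arccos(b/a)}{\sqrt{b^2+c^2}} .}\tag{9}$$
*It is attained by keeping all fields at their maxima until $t_*$ and then switching off $\Omega_{12}$. For general $d$, the minimum time is $T(g_1G,\,g_dG,\,g_1g_d)$, where $G^2=\sum_{k=2}^{d-1}g_k^2$.*

*Proof.* Reversing time and exchanging $x_1$ with $x_3$ preserves the form of (4) and exchanges $\Omega_{12}$ with $\Omega_{23}$. This proves the symmetry, so assume $a\ge b$.

As $\tau\uparrow T$, we have $C_{\max}(\tau)\to\varepsilon_3$. Choose optimal protocols from Theorem 2, and pass to a subsequence of one type whose switching times converge. The limiting protocol reaches $e_3$ at time $T$ along a trajectory with nonnegative components. At its endpoint, $J=a$.

If the limit is of Type I, then $cx_2=ax_3$ at time $s$. Conservation of $J$ in the last stage gives $bx_1(s)=a$. Hence $a=b$ and $s=0$, so $T=t_*$, in agreement with (9).

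If the limit is of Type II, then $bx_1=cx_2$ holds at $t_*$ and throughout the stage with $\Omega_{12}=0$. At the end of that stage $J=ax_3$, so $x_3=1$ already there. That stage therefore ends at $T$. During it,
$$\dot x_3=\sqrt{b^2+c^2}\,\sqrt{1-x_3^2},$$
and $x_3$ rises from $b/a$ to 1. Integration gives (9).

For general $d$, apply Lemma 1 to level 1, the span of the intermediate levels, and level $d$. The three couplings are bounded by $g_1G$, $g_dG$ and $g_1g_d$, which proves the lower bound. To attain it, run the three-level protocol on the states
$$|1\rangle,\qquad G^{-1}\sum_{k=2}^{d-1}g_k|k\rangle,\qquad|d\rangle .$$
The resulting matrix elements satisfy (1). ∎

As $c\to0$, Eq. (9) tends to $\arccos(-b^2/a^2)/\sqrt{a^2+b^2}+\arccos(b/a)/b$. This limit is the open-ladder problem solved in Ref. [10].

**Corollary.** *With a common bound $\Omega$ on all transitions,*
$$T=\frac{2\arctan\sqrt{2d-3}}{\Omega\sqrt{2d-3}}<\frac{\pi}{\Omega\sqrt{2d}}\qquad(d\ge3).\tag{10}$$

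*Proof.* Insert $a=b=\Omega\sqrt{d-2}$ and $c=\Omega$ into (9). For the inequality, put $u=\sqrt{3/(2d-3)}\in(0,1]$. Concavity of the arctangent gives $\arctan(u/\sqrt3)\ge\pi u/6$, so
$$\arctan\sqrt{2d-3}\le\frac\pi2\Big(1-\frac u3\Big).$$
It remains to show that $(1+u^2)(1-u/3)^2<1$. The left side minus 1 equals $u(u^3-6u^2+10u-6)/9$. The cubic increases on $[0,1]$ and equals $-1$ at $u=1$, so this quantity is negative. ∎

The single-excitation sector of the $d$-qubit network in Ref. [11] is exactly this $d$-level system. Our protocol satisfies both its coupling constraints and its permutation symmetry. The time $\pi/(\Omega\sqrt{2d})$ found there is therefore achievable but not minimal. The exact limit is (10), and it holds without any symmetry assumption. The ratio of the two times tends to one as $d\to\infty$.

For $d=3$ with a common bound, the full-charging times compare as follows.

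| Protocol | $\Omega\times$ time |
|---|---|
| Open ladder, constant fields | $\pi/\sqrt2\approx2.221$ |
| Direct $1\to3$ pulse | $\pi/2\approx1.571$ |
| Ref. [11] | $\pi/\sqrt6\approx1.283$ |
| Exact minimum | $2\pi/(3\sqrt3)\approx1.209$ |

The protocol in the last row is the known chiral circulation [12,13]. Theorem 3 shows that no time-dependent field can improve on it.

### D. Charging curve and maximum power

Let $d=3$ and $a=b$, with $c$ arbitrary, as for the pulses of Ref. [4]. Only Type I can occur. Write
$$\alpha=\sqrt{a^2+c^2},\qquad\delta_1=\varepsilon_2,\qquad\delta_2=\varepsilon_3-\varepsilon_2 .$$
Let $\ell\in(0,T)$ be the duration of the final stage. We evaluate $y$, $\dot y$, $z$ and $Q$ at time $\ell$, so that $0<z<1/c$. Equations (4) and (7) give
$$\begin{aligned}1-y_1&=\frac{2\alpha^2z^2}{Q},&\qquad\dot y_1&=-\frac{2\alpha^2z}{Q},\\ 1-y_3&=\frac{(1-cz)^2}{Q},&\qquad\dot y_3&=\frac{(1-cz)(c+W^2z)}{Q}.\end{aligned}\tag{11}$$

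After the delay $s$, the state is $e_1\cos\alpha s+\dot y(0)\,\alpha^{-1}\sin\alpha s$. The final state and the ergotropy are therefore
$$x=y\cos\alpha s+\dot y\,\frac{\sin\alpha s}{\alpha},\qquad C=\delta_1(1-x_1^2)+\delta_2x_3^2 .\tag{12}$$
Define
$$\begin{aligned}p&=2z(1-cz)\big[\delta_1\alpha^2z(1+cz)-\delta_2(c+a^2z)(1-cz)\big],\\ q&=4\delta_1\alpha^4z^3+\delta_2(c+W^2z)(1-cz)^3>0 .\end{aligned}$$

**Theorem 4.** *For $a=b$, set*
$$s(\ell)=\frac1\alpha\arctan\frac{\alpha\max(p,0)}{q},\qquad\tau(\ell)=\ell+s(\ell).\tag{13}$$
*The map $\ell\mapsto\tau(\ell)$ is an increasing bijection of $(0,T)$ onto itself. At time $\tau(\ell)$, the unique optimal delay is $s(\ell)$, and $C_{\max}$ is given by (12). For $\tau\ge T$, $C_{\max}=\varepsilon_3$.*

*Proof.* Put $S=\alpha^{-1}\sin\alpha s$, and vary $s$ at fixed $\tau=s+\ell$. Since $\ddot y=b\,\omega-W^2y$, Eq. (12) gives
$$\frac{dx}{ds}=-S(\ddot y+\alpha^2y),\qquad\text{so}\qquad\frac{dx_j}{ds}=-a^2S(1-y_j)\quad(j=1,3).$$
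Therefore $dC/ds=2a^2S\,\Phi$, where by (11)
$$\Phi=\delta_1x_1(1-y_1)-\delta_2x_3(1-y_3)=\frac{p\cos\alpha s-qS}{Q^2}.$$

An optimal delay satisfies $s<\tau$. It also satisfies $\alpha s<\pi/2$, because $x_1$ stays positive. If $s>0$, then $\Phi=0$. If $s=0$, then $p\le0$, since otherwise a small delay would increase $C$. In both cases $s=s(\ell)$.

It remains to prove that $\tau(\ell)$ is increasing. Where $p\le0$, we have $\tau=\ell$. Where $p>0$, regard $\Phi$ as a function of independent variables $(s,\ell)$. Implicit differentiation of $\Phi=0$ gives
$$\frac{d\tau}{d\ell}=\frac{\Phi_s-\Phi_\ell}{\Phi_s},\qquad\Phi_s=-\frac{\alpha p\sin\alpha s+q\cos\alpha s}{Q^2}<0 .$$
The numerator is the derivative of $\Phi$ with respect to $s$ at fixed $\tau$:
$$\Phi_s-\Phi_\ell=a^2S\big[\delta_2(1-y_3)^2-\delta_1(1-y_1)^2\big]+\delta_1x_1\dot y_1-\delta_2x_3\dot y_3 .$$
From $\dot y_1=-(1-y_1)/z$ and $\Phi=0$, we get $\delta_1x_1\dot y_1=-\delta_2x_3(1-y_3)/z$. Also $x_3\ge S\dot y_3>0$. Dropping the other negative terms yields
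$$\Phi_s-\Phi_\ell<\delta_2S(1-y_3)\Big[a^2(1-y_3)-\frac{\dot y_3}{z}\Big]<0 .$$
The last inequality follows from (11) and $W^2>a^2$. Thus $d\tau/d\ell>0$.

The function $\tau(\ell)$ is continuous, and $p$ has finitely many zeros, so $\tau(\ell)$ is strictly increasing. Finally, $s(\ell)=0$ for small $\ell$, and $s(\ell)\to0$ as $\ell\to T$. This proves that the map is a bijection, and uniqueness follows. ∎

The maximum power is consequently the maximum over $0<z<1/c$ of the elementary function $C/\tau$ defined by (12) and (13).

For equal bounds $a=b=c=\Omega_0$, a nonzero delay is optimal exactly when
$$\Omega_0z>\frac{\delta_2}{2\delta_1+\delta_2}.$$
Constant fields are thus optimal for short charging times and for full charge. In between, the field $\Omega_{23}$ should be switched on late.

As an example, take the spectrum of Ref. [4], $\varepsilon_3=1.95\,\varepsilon_2$, with equal bounds. Substituting $\Omega_0z=0.44$ gives
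$$\Omega_0s\approx0.139,\qquad\Omega_0\tau\approx0.891,\qquad C_{\max}\approx1.649\,\varepsilon_2 .$$
Hence $P_{\max}\ge1.85\,\varepsilon_2\Omega_0$. The direct pulse alone reaches only $\varepsilon_3\Omega_0\max_u(\sin^2u/u)\approx1.41\,\varepsilon_2\Omega_0$.

The three pulses of Ref. [4] have $a=b=\Omega_0$ and peak amplitudes $c=\Omega_0$, $2\Omega_0$ and $4\Omega_0$, so they use different resources. Each has a power strictly below $P_{\max}$ for its own bounds. Indeed, by Theorem 1 an optimal protocol saturates $\Omega_{12}$ from the start, whereas those pulses ramp it up from zero.

## IV. Implementation

The three-level protocols need only resonant square pulses at a fixed loop phase. Phase-controlled loops have been realized in a nitrogen-vacancy spin using microwave and strain fields [12], and a flux qutrit with all three transitions accessible has been operated as a battery [8].

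In Ref. [8], a direct pulse with $\Omega/2\pi=10$ MHz charged the battery in 25 ns. If each of the three tones can reach that amplitude, Eq. (10) gives $19.2$ ns. This uses a larger total drive strength than that experiment allowed, so the gain applies when the fields are limited separately.

Replacing a switching by a ramp of duration $\eta$ changes the final state by $O(\eta)$. Smooth pulses can therefore approach all the optima above. The protocols are not adiabatic, and the fields must be turned off at the prescribed time. At full charge, an error $\eta$ in this time costs $O(\eta^2)$ in energy. All our results assume unitary dynamics and the rotating-wave approximation.

## V. Conclusion

We have determined the optimal charging protocols of the closed-loop three-level battery under arbitrary peak-amplitude bounds. The maximum power requires loop phase $\pi/2$, and it is reached with square pulses of which at most one is delayed or interrupted. The minimum full-charging time is Eq. (9). For $a=b$, the whole optimal charging curve is given by Eqs. (12) and (13).

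For fully connected $d$-level batteries with bounds (1), optimal charging needs at most $d$ switchings, and the minimum full-charging time is again explicit. This also gives the exact speed limit for single-excitation transfer in a fully connected network. For partial charging with $a\ne b$ or $d>3$, the optimal switching times follow from a maximization over at most $d-1$ variables, which we have not solved in closed form.
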